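\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmi}{\mathrm{i}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Minimal projections and the ten classes of gapped fermion hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Abramovici--Kalugin classification of gapped quadratic fermion hamiltonians with arbitrary unitary and antiunitary symmetries. We realize each multiplicity space inside the real Nambu space, as the range of a minimal projection in the span of the unitary symmetries. One identity between scalar products shows that the hamiltonian can be prescribed freely on these subspaces, subject only to the compressed symmetries. The spectral theorem then gives the Clifford relations, and the Gram--Schmidt process gives the ten classifying spaces. The structure theory of graded algebras is not used. The proof covers any number of modes and does not require the symmetry group to be compact.
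\end{abstract}

\section{Introduction}
This paper aims to reduce the classification of gapped free fermion hamiltonians to Euclidean linear algebra. The ten symmetry classes were found by Altland and Zirnbauer \cite{az}, and the list was proved exhaustive in \cite{hhz}. Kitaev \cite{kitaev} interpreted the spectral gap as an extension of a Clifford module. Abramovici and Kalugin \cite{ak} constructed these modules for a general compact symmetry group and determined the homotopy type of the space of gapped hamiltonians. Their proof factors the antiunitary symmetries through tensor products over division algebras. The shortest alternative we know, initiated in \cite{fk}, rests on the decomposition of semisimple graded algebras and on Wall's theorem \cite{wall} (see section \ref{sec:discussion}). We prove the same theorem by restricting the hamiltonian to a few subspaces of the Nambu space, chosen so small that the symmetries can act on them in only ten ways.

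The plan is the following. Section \ref{sec:statement} contains the problem and the theorem, and section \ref{sec:nambu} moves the symmetries to the Nambu space. The main step, the restriction to minimal subspaces, is made in section \ref{sec:minimal}. In section \ref{sec:relations} we list the relations obeyed by the compressed symmetries. In section \ref{sec:gaps} we read off the Clifford modules and compute the classifying spaces. Two examples occupy section \ref{sec:examples}, and section \ref{sec:discussion} compares the proof with earlier ones. Two auxiliary lemmas are proved in the Appendix.

\section{Gapped hamiltonians with symmetry}\label{sec:statement}
Consider $N$ fermion modes with hermitian Majorana operators $c_1,\dots,c_{2N}$, where $c_ac_b+c_bc_a=2\delta_{ab}$. The real Nambu space is the Euclidean space $W_\R=\R^{2N}$, and we put $c(w)=\sum_a w_ac_a$ for $w\in W_\R$. The space $\cal Q$ of traceless quadratic hamiltonians consists of the operators
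\begin{equation}\label{H}
H=\frac{\rmi}{4}\,\hat h,\qquad \hat h=\sum_{a,b}h_{ab}\,c_ac_b,
\end{equation}
with $h$ real and skew-symmetric. We call $H$ gapped if $h$ is invertible. The problem is this:
\begin{quote}
Let $G_{\rm F}$ be a group of unitary and antiunitary operators $u$ in the Fock space such that $u{\cal Q}u^{-1}={\cal Q}$. Describe, up to homotopy, the space $\cal S$ of gapped $H\in\cal Q$ commuting with $G_{\rm F}$.
\end{quote}
Section \ref{sec:nambu} replaces $G_{\rm F}$ by a group $G$ acting orthogonally on $W_\R$, with a homomorphism $\epsilon:G\to\{\pm1\}$ that marks the antiunitary symmetries. The condition on $H$ becomes
\begin{equation}\label{constraint}
hg=\epsilon(g)\,gh\qquad(g\in G).
\end{equation}
Put $G_0=\ker\epsilon$ and $G_1=G\setminus G_0$. Conjugation by $G$ permutes the types of real irreducible representations of $G_0$ that occur in $W_\R$. Let $\Lambda$ contain one type from each orbit. For $\lambda\in\Lambda$, let ${\cal R}_\lambda$ be a representation of that type and $E_\lambda=\Hom_{G_0}({\cal R}_\lambda,W_\R)$ its multiplicity space.

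We write $C^{p,q}$ for the real Clifford algebra with $p$ generators of square $-1$ and $q$ of square $+1$, and $C^m_\C$ for the complex one with $m$ generators. As in \cite{kitaev,ak}, the \emph{index} of an extension is
\begin{equation}\label{index}
n=\begin{cases}
q-p \bmod 8&\text{for } C^{p,q}\to C^{p,q+1},\\
p-q+2 \bmod 8&\text{for } C^{p,q}\to C^{p+1,q},\\
m \bmod 2&\text{for } C^m_\C\to C^{m+1}_\C .
\end{cases}
\end{equation}
It labels the graded Morita class of $C^{0,n}$ or of $C^n_\C$. These are the eight real and two complex classes of Clifford algebras \cite{karoubi}, a fact that we use only to name the cases.

\begin{theorem}[Abramovici and Kalugin]
For any orthogonal action of $G$ and any $\epsilon$, the following hold.
\begin{enumerate}
\item[(a)] The intertwiners of ${\cal R}_\lambda$ act on $E_\lambda$ through an algebra $F_\lambda=\R$, $\C$ or $\HH$. If $G_1$ is nonempty and fixes $\lambda$, it contributes one more operator $\phi_\lambda$. Together they make $E_\lambda$ a Clifford module, according to exactly one row of Table \ref{tab:clifford}.
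\item[(b)] $\cal S$ has a deformation retract homeomorphic to $\prod_{\lambda\in\Lambda}\tilde{\cal S}_\lambda$, where $\tilde{\cal S}_\lambda$ is the space of orthogonal operators extending this module as in Table \ref{tab:clifford}.
\item[(c)] $\tilde{\cal S}_\lambda$ is nonempty exactly when $E_\lambda$ has the form given in Table \ref{tab:spaces}. It is then homeomorphic to the space listed there.
\item[(d)] All ten rows occur. The index matches them bijectively with the ten Morita classes of real and complex Clifford algebras.
\end{enumerate}
\end{theorem}
Types absent from $W_\R$, which are kept in the product in \cite{ak}, would contribute one-point factors.

\begin{table}[t]
\centering
\caption{\label{tab:clifford}The ten Clifford extensions, as in \cite{ak}. A dash means that there is no $\phi$. The operator $\phi$ anticommutes with $i$ in rows AI and AII, and commutes with $F$ in the other rows. The operator $\eta$ is the flattened $h$ restricted to $E$.}
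\medskip
\begin{tabular}{lcccllc}
\hline
Class&$F$&$\phi^2$&Generators&New one&Extension&$n$\\
\hline
AI&$\C$&$+1$&$i,\ \phi$&$\phi\eta$&$C^{1,1}\to C^{1,2}$&0\\
BDI&$\R$&$+1$&$\phi$&$\eta$&$C^{0,1}\to C^{1,1}$&1\\
D&$\R$&---&none&$\eta$&$C^{0,0}\to C^{1,0}$&2\\
DIII&$\R$&$-1$&$\phi$&$\eta$&$C^{1,0}\to C^{2,0}$&3\\
AII&$\C$&$-1$&$i,\ \phi$&$\phi\eta$&$C^{2,0}\to C^{3,0}$&4\\
CII&$\HH$&$+1$&$i,\ j,\ ij\phi$&$ij\eta$&$C^{3,0}\to C^{3,1}$&5\\
C&$\HH$&---&$i,\ j$&$ij\eta$&$C^{2,0}\to C^{2,1}$&6\\
CI&$\HH$&$-1$&$i,\ j,\ ij\phi$&$ij\eta$&$C^{2,1}\to C^{2,2}$&7\\
\hline
A&$\C$&---&none&$i\eta$&$C^0_\C\to C^1_\C$&0\\
AIII&$\C$&$+1$&$\phi$&$i\eta$&$C^1_\C\to C^2_\C$&1\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering
\caption{\label{tab:spaces}The classifying spaces. A direct sum displays the two eigenspaces of $\phi$. The symbol $\Gr(\K^k)$ denotes the space of all subspaces of $\K^k$, that is, the disjoint union of the Grassmannians of dimensions $0,\dots,k$. The last column is explained at the end of section \ref{sec:gaps}.}
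\medskip
\begin{tabular}{llll}
\hline
Class&$E_\lambda$&$\tilde{\cal S}_\lambda$&Cartan space\\
\hline
BDI&$\R^k\oplus\R^k$&$\OO(k)$&$\OO(2k)/(\OO(k)\times\OO(k))$\\
AIII&$\C^k\oplus\C^k$&$\UU(k)$&$\UU(2k)/(\UU(k)\times\UU(k))$\\
CII&$\HH^k\oplus\HH^k$&$\Sp(k)$&$\Sp(2k)/(\Sp(k)\times\Sp(k))$\\
\hline
AI&$\C^k$&$\Gr(\R^k)$&$\UU(k)/\OO(k)$\\
A&$\C^k$&$\Gr(\C^k)$&$\UU(k)$\\
AII&$\C^{2k}$&$\Gr(\HH^k)$&$\UU(2k)/\Sp(k)$\\
\hline
D&$\R^{2k}$&$\OO(2k)/\UU(k)$&$\OO(2k)$\\
DIII&$\R^{4k}$&$\UU(2k)/\Sp(k)$&$\OO(4k)/\UU(2k)$\\
\hline
C&$\HH^k$&$\Sp(k)/\UU(k)$&$\Sp(k)$\\
CI&$\HH^k$&$\UU(k)/\OO(k)$&$\Sp(k)/\UU(k)$\\
\hline
\end{tabular}
\end{table}

\section{Symmetries in the Nambu space}\label{sec:nambu}
In this section we derive (\ref{constraint}), treating unitary and antiunitary operators together. Say that $u$ \emph{implements} $g\in\OO(W_\R)$ if $u\hat hu^{-1}=\widehat{ghg^{-1}}$ for every real skew-symmetric $h$.

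\begin{lemma}\label{lem:fock}
Every unitary or antiunitary operator $u$ with $u{\cal Q}u^{-1}={\cal Q}$ implements some $g\in\OO(W_\R)$.
\end{lemma}
The proof is a short computation with Majorana monomials, placed in the Appendix.

Let $G\subset\OO(W_\R)\times\{\pm1\}$ be the group of pairs $(g,\epsilon)$ such that $g$ is implemented by some $u\in G_{\rm F}$ with $u\,\rmi\,u^{-1}=\epsilon\,\rmi$. Because of the factor $\rmi$ in (\ref{H}), $uHu^{-1}=H$ is equivalent to $\epsilon\,ghg^{-1}=h$, which is (\ref{constraint}). Thus antiunitary symmetries become chiral symmetries of $h$. For $N>1$, the operator $u$ determines $g$ up to sign, and $G$ acts through the group used in \cite{ak}. From now on $G$ is any group acting orthogonally on $W_\R$, with any $\epsilon$.

\section{Minimal subspaces of the Nambu space}\label{sec:minimal}
In this section we restrict $h$ to a small subspace without losing information. Let $A_0$ and $A_1$ be the real linear spans of the operators of $G_0$ and $G_1$. Both are closed under transposition, and $A_\alpha A_\beta\subset A_{\alpha+\beta}$, with indices modulo 2. Condition (\ref{constraint}) says that $h$ commutes with $A_0$ and anticommutes with $A_1$.

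Write $1=P_1+\dots+P_\ell$ as a sum of nonzero symmetric projections $P_a\in A_0$ with mutually orthogonal ranges $E_a$, taking $\ell$ as large as possible. Then
\begin{equation}\label{minimal}
\text{every symmetric element of $P_aA_0P_a$ is a real multiple of $P_a$.}
\end{equation}
Otherwise its spectral projections on $E_a$, which are polynomials in that element and $P_a$, would split $P_a$ further. This is the only consequence of maximality that we use.

Call $a$ and $b$ \emph{linked} if $x=P_agP_b\neq0$ for some $g\in G$. In that case $x^Tx\in P_bA_0P_b$ and $xx^T\in P_aA_0P_a$ are nonzero and symmetric. By (\ref{minimal}),
\begin{equation}\label{link}
\text{a real multiple of $x$ maps $E_b$ isometrically onto $E_a$.}
\end{equation}
Choose a maximal set $\Lambda$ of pairwise unlinked indices, and put $P=\sum_{\lambda\in\Lambda}P_\lambda$. (Lemma \ref{lem:mult} will reconcile this notation with that of section \ref{sec:statement}.) Every index is linked to a member of $\Lambda$. Hence, by (\ref{link}), the vectors $gv$ with $g\in G$ and $v\in PW_\R$ span $W_\R$.

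The compressed symmetries form two spaces of operators on $E_\lambda$:
\[
F_\lambda=P_\lambda A_0P_\lambda,\qquad \Phi_\lambda=P_\lambda A_1P_\lambda .
\]
Let ${\cal L}_\lambda$ be the space of skew-symmetric operators on $E_\lambda$ that commute with $F_\lambda$ and anticommute with $\Phi_\lambda$.

\begin{lemma}\label{lem:restrict}
The restrictions $\eta_\lambda=h|_{E_\lambda}$ define a linear isomorphism from the space of skew-symmetric solutions of (\ref{constraint}) onto $\bigoplus_{\lambda\in\Lambda}{\cal L}_\lambda$. Moreover, $h^2=-1$ if and only if $\eta_\lambda^2=-1$ for all $\lambda\in\Lambda$.
\end{lemma}
\begin{proof}
A solution $h$ commutes with $P_\lambda$, so it restricts to an element of ${\cal L}_\lambda$. It is recovered from $\eta=\bigoplus_\lambda\eta_\lambda$ by
\begin{equation}\label{extend}
h(gv)=\epsilon(g)\,g\,\eta v\qquad(g\in G,\ v\in PW_\R).
\end{equation}
In particular $h^2gv=g\eta^2v$, which gives the last assertion.

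Conversely, take any $\eta_\lambda\in{\cal L}_\lambda$. Since distinct members of $\Lambda$ are unlinked, $y=Pg^{-1}g'P$ is the sum of the operators $P_\lambda g^{-1}g'P_\lambda$. Therefore $\eta y=\epsilon(g)\epsilon(g')\,y\eta$, and $\langle\eta v,yv'\rangle=-\langle v,\eta yv'\rangle$ becomes
\begin{equation}\label{gram}
\langle\,\epsilon(g)g\eta v,\;g'v'\,\rangle=-\langle\,gv,\;\epsilon(g')g'\eta v'\,\rangle
\qquad(v,v'\in PW_\R).
\end{equation}
If $\sum_\nu g_\nu v_\nu=0$, this shows that $\sum_\nu\epsilon(g_\nu)g_\nu\eta v_\nu$ is orthogonal to all $g'v'$, and so vanishes. Thus (\ref{extend}) defines a linear operator $h$. It is skew-symmetric by (\ref{gram}) and satisfies (\ref{constraint}) by construction.
\end{proof}

The next lemma translates these objects into the language of representations. It is needed only to put the result in the form stated in section \ref{sec:statement}, and its proof is in the Appendix.

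\begin{lemma}\label{lem:mult}
For $\lambda\in\Lambda$, fix $0\neq v_0\in E_\lambda$. Then ${\cal R}_\lambda=A_0v_0$ is an irreducible representation of $G_0$. Evaluation at $v_0$ identifies $\Hom_{G_0}({\cal R}_\lambda,W_\R)$ with $E_\lambda$, and the action of the intertwiners of ${\cal R}_\lambda$ with that of $F_\lambda$. The ${\cal R}_\lambda$ represent each orbit of types exactly once, and $\Phi_\lambda\neq0$ if and only if $G_1$ is nonempty and fixes the type of ${\cal R}_\lambda$. Up to isometry, the triple $(E_\lambda,F_\lambda,\Phi_\lambda)$ depends only on the orbit.
\end{lemma}

\section{Relations among the compressed symmetries}\label{sec:relations}
We now fix $\lambda$ and drop it from the notation. Both $F$ and $\Phi$ are closed under transposition. Also $F$ is an algebra, $F\Phi$ and $\Phi F$ lie in $\Phi$, and $\Phi\Phi\subset F$.

By (\ref{minimal}), $F=\R\oplus I$, where $I$ consists of the skew-symmetric elements. For $x,y\in I$, the formula $xy+yx=-2(x,y)$ defines a real bilinear form, which is positive definite because $-x^2=x^Tx$. If $i,j\in I$ are orthonormal, then $i,j,ij$ are orthonormal elements of $I$. A nonzero element of $I$ orthogonal to all three would be invertible, and would both commute and anticommute with $ij$. So there is none, and $F$ is $\R$, $\C=\R[i]$ or $\HH=\R[i,j]$.

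Suppose $\Phi\neq0$. Transposition and the conjugations by $i$ and $j$ (those that exist) are commuting involutions of $\Phi$. Take a common eigenvector $\phi$. By (\ref{minimal}) we can scale it so that $\phi^T\phi=1$. Then $\phi^2=\pm1$, and $\phi$ commutes or anticommutes with each of $i$ and $j$. Also $\Phi=(\Phi\phi^T)\phi=F\phi$. Two adjustments remain:
\begin{itemize}
\item If $F=\HH$, replace $\phi$ by the one among $\phi,i\phi,j\phi,ij\phi$ that commutes with $i$ and $j$.
\item If $F=\C$, $\phi i=i\phi$ and $\phi^2=-1$, replace $\phi$ by $i\phi$.
\end{itemize}
This leaves two cases for $\R$, three for $\C$ and two for $\HH$. With the three cases $\Phi=0$, they are the ten rows of Table \ref{tab:clifford}.

The row does not depend on the choice of $\phi$. Indeed, any other choice is $f\phi$ with $f\in F$ of unit norm. For $F=\R$ or $\HH$ necessarily $f=\pm1$. For $F=\C$, the operator $f\phi$ has the same commutation rule with $i$ as $\phi$, and $(f\phi)^2=\phi^2$ in the anticommuting case.

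\section{Clifford extensions and classifying spaces}\label{sec:gaps}
We can now take the gap into account. For $h\in\cal S$, the positive operator $|h|=(-h^2)^{1/2}$ commutes with $h$ and with $G$. So $h|h|^{-t}$, $0\le t\le1$, is a deformation retraction of $\cal S$ onto its subspace $h^2=-1$. By Lemma \ref{lem:restrict}, this subspace is the product of the spaces
\begin{equation}\label{flat}
\tilde{\cal S}_\lambda=\{\eta\in\OO(E)\mid \eta^2=-1,\quad \eta f=f\eta\ \ (f\in F),\quad \eta\phi=-\phi\eta\},
\end{equation}
where the last condition is omitted if $\Phi=0$.

In each row of Table \ref{tab:clifford}, the listed generators satisfy the relations of the first Clifford algebra and generate $F+\Phi$. (In the last two rows $i$ serves as the complex scalar.) The new generator is $\omega\eta$, with $\omega=1$, $\phi$, $ij$ or $i$. In the real rows, $\omega$ anticommutes with the listed generators in $F$ and commutes with the one in $\Phi$; in the complex rows it commutes with $F$ and $\Phi$. Hence the commutation rules in (\ref{flat}) say exactly that $\omega\eta$ anticommutes with the listed generators and, in the complex rows, is $\C$-linear. Given these rules, $(\omega\eta)^2$ equals $\eta^2$, $-\phi^2\eta^2$, $-\eta^2$ or $-\eta^2$ respectively, in agreement with the table. This proves (a) and (b). The last column follows from (\ref{index}).

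For (c), call a Euclidean space a \emph{$\K$-space} ($\K=\R,\C,\HH$) if $\K$ acts on it with skew-symmetric imaginary units. The orthogonal complement of a $\K$-line is then $\K$-invariant. So the space has an orthonormal $\K$-basis, and its $\K$-linear isometries form $\OO(k)$, $\UU(k)$ or $\Sp(k)$, where $k$ is its dimension over $\K$. Let $K$ be the compact group of isometries of $E$ commuting with $F$ and $\Phi$. It acts on $\tilde{\cal S}_\lambda$ by conjugation.

\begin{itemize}
\item \emph{BDI, AIII, CII.} The symmetric involution $\phi$ splits $E$ into $F$-spaces $E_+$ and $E_-$, and $K$ is the product of their isometry groups. An element $\eta$ amounts to an arbitrary $F$-linear isometry $b:E_+\to E_-$, with $\eta=-b^{-1}$ on $E_-$. Such $b$ exist exactly when the dimensions agree, and then form a copy of $\OO(k)$, $\UU(k)$ or $\Sp(k)$.

\item \emph{A, AI, AII.} Here (\ref{flat}) says that $i\eta$ is a symmetric involution commuting with $F$ and $\Phi$. So $\eta$ amounts to an arbitrary invariant subspace, namely $\ker(i\eta-1)$. In class A this is a subspace of $\C^k$. In class AII, $i$ and $\phi$ make $E$ an $\HH$-space, and we get a subspace of $\HH^k$. In class AI, $E=E_+\oplus iE_+$ with $E_+=\ker(\phi-1)\cong\R^k$, and the invariant subspaces are the complexifications of the subspaces of $E_+$. Correspondingly $K=\UU(k)$, $\Sp(k)$ or $\OO(k)$.

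\item \emph{D, DIII.} In class D, a choice of $\eta$ makes the $\R$-space $E$ a $\C$-space. In class DIII, it makes the $\C$-space $(E,\phi)$ an $\HH$-space. This is possible exactly when $\dim_\R E=2k$ or $4k$ respectively, and then $K=\OO(2k)$ or $\UU(2k)$. Two such structures are carried into each other by matching orthonormal bases. So $K$ acts transitively, with stabilizer $\UU(k)$ or $\Sp(k)$.

\item \emph{C, CI.} In class C, ignore all statements about $\phi$. The operators $i\eta$ and $j\phi$ are commuting symmetric involutions, so some unit vector $v$ has $\eta v=\pm iv$ and $\phi v=\pm jv$. Replacing $v$ by $jv$ changes only the first sign, and replacing it by $iv$ changes only the second. Make both signs positive and repeat in the orthogonal complement of $\HH v$. This gives an orthonormal $\HH$-basis with
\begin{equation}\label{basis}
\eta v_a=iv_a,\qquad \phi v_a=jv_a .
\end{equation}
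Hence $K$ acts transitively. The same argument without $\eta$ gives a basis with $\phi v_a=jv_a$, in which (\ref{basis}) defines an element $\eta$; so $\tilde{\cal S}_\lambda\neq\emptyset$. An $\HH$-linear map $v_a\mapsto\sum_bM_{ab}v_b$ commutes with $\eta$ exactly when all $M_{ab}$ commute with $i$, and with $\phi$ exactly when they commute with $j$. Thus $K$ and the stabilizer are $\Sp(k)$ and $\UU(k)$ in class C, and $\UU(k)$ and $\OO(k)$ in class CI.
\end{itemize}
This proves (c). As $k$ grows, the spaces obtained approximate the classifying spaces $R_n$ and $C_n$ of \cite{kitaev}.

The same computation accounts for the names of the classes. Let $\cal G$ be the group of $F$-linear isometries of $E$. The space ${\cal L}_\lambda$ of all symmetric hamiltonians of a block, gapped or not, is the Lie algebra of $\cal G$ if $\Phi=0$. Otherwise it is the $-1$ eigenspace of conjugation by $\phi$ in that Lie algebra, which is the tangent space of the symmetric space ${\cal G}/K$. The last column of Table \ref{tab:spaces} lists $\cal G$ or ${\cal G}/K$ accordingly. Its Cartan label is the Altland--Zirnbauer name of the class.

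\section{Examples}\label{sec:examples}
\subsection{Realization of the ten classes}
Take $W_\R=E$ as in Table \ref{tab:spaces}, with $k\ge2$. Let $\phi$ be $\mathrm{diag}(1,-1)$ in classes BDI, AIII and CII, and complex conjugation in class AI. In classes DIII, AII and CI, let it be multiplication by $i$ on $\C^{2k}$, left multiplication by $j$ on $\HH^k$, and right multiplication by $j$ on $\HH^k$, respectively. Let $G$ be the finite group generated by $-1$ and the units $i,j$ of $F$ (those that exist), with $\epsilon=1$, and by $\phi$ (if present), with $\epsilon=-1$. Then $A_0=F$, $A_1=\Phi$ and $\ell=1$, so the prescribed row occurs.

These examples also come from the Fock space. For a unit vector $w$, the unitary operator $c(w)$ implements the reflection along $w$, and reflections generate $\OO(W_\R)$. Complex conjugation in the occupation basis is antiunitary and sends each standard Majorana operator to plus or minus itself. So every pair $(g,\pm1)$ is implemented, and we may take for $G_{\rm F}$ the compact group of all operators implementing elements of $G$. This completes the proof of (d).

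\subsection{Particles of spin $S$}
Let $W_\R$ be the real space underlying $\C^{2S+1}\otimes\C^k$. Let $G_0$ consist of phase factors times spin rotations, and let $G_1$ contain the time reversal $T=\exp(-\rmi\pi S_y)\,\kappa$, where $\kappa$ is complex conjugation. The spectral projections of $S_z$ belong to $A_0$ and satisfy (\ref{minimal}). All of them are linked to the projection onto $S_z=S$. So there is one block, with $E=\C^k$ and $F=\C$. The element $\kappa=\exp(\rmi\pi S_y)T$ of $G_1$ preserves $E$ and can be taken as $\phi$. The class is therefore AI for every $S$, although $T^2=(-1)^{2S}$. This is the change of sign under transfer to the multiplicity space discussed in \cite{hhz,ak}.

\section{Summary and discussion}\label{sec:discussion}
We have derived the classification from the minimality property (\ref{minimal}) and the identity (\ref{gram}), using the spectral theorem and orthonormal bases. The theorem itself and the lists in both tables are those of \cite{ak}. The contribution here is the proof.

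In \cite{ak} the multiplicity space is an abstract space of homomorphisms. The antiunitary symmetries are transported to it by a tensor factorization, which may be semilinear and may exchange two isotypic components. Its scalar product is constructed separately, and the spaces $\tilde{\cal S}_\lambda$ are found from the matrix forms of the Clifford algebras. In our proof $E_\lambda$ is a subspace of $W_\R$, so the scalar product and the symmetries pass to it by restriction and compression. An exchanged pair of components needs no separate treatment, since it is just the case $\Phi_\lambda=0$. Lemma \ref{lem:fock} replaces the use of the outer automorphisms of $\mathrm{Spin}(2N)$, quoted in \cite{ak} for $N>4$, and the construction of a twisted charge conjugation.

The closest earlier approach is that of Fidkowski and Kitaev \cite{fk}, who regard the span of the symmetries as a graded semisimple algebra and apply \cite{wall}. Graded algebras also underlie the treatments in \cite{fm,stehouwer,yq}, and the accounts of Dyson's related classification in \cite{gm,rt}. To obtain the present theorem along that route, one needs the graded Wedderburn--Artin decomposition, the list of graded division algebras, a Morita equivalence that respects adjoints, and the description of modules over the resulting algebras. Here the first and third steps are both replaced by Lemma \ref{lem:restrict}, and the other two are done directly in sections \ref{sec:relations} and \ref{sec:gaps}. The graded theory gives more in other directions, notably the group structure on the set of classes, which we do not address.

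Several ingredients are borrowed. Lemma \ref{lem:restrict} is a concrete instance of the classical principle that an algebra and a full corner of it have the same modules. Eigenspaces of a generic symmetric element are used to block-diagonalize real matrix algebras in \cite{mm}. The determination of $F$ is a standard proof of the Frobenius theorem (compare \cite{palais}). The division into ten cases follows the elementary proof of Wall's theorem presented in \cite{baez}, which credits Deligne and Morgan, and Trimble. The Euclidean structure lets us choose $\phi$ as a common eigenvector, and so avoid the theorem that the automorphisms of $\HH$ are inner. The normal forms of section \ref{sec:gaps} are in the spirit of \cite[\S24]{milnor}.

\appendix
\section*{Appendix}
Here we prove Lemmas \ref{lem:fock} and \ref{lem:mult}.

\begin{proof}[Proof of Lemma \ref{lem:fock}]
The map $\theta(x)=uxu^{-1}$ is real-linear and multiplicative. It preserves the space $\rmi\cal Q$ and the scalar product $2^{-N}\mathrm{Re}\,\mathrm{tr}(x^\dagger y)$. For any orthonormal basis $(f_a)$ of $W_\R$, put $d_a=c(f_a)$. The ordered monomials in the $d_a$ are orthonormal, any two of them commute or anticommute, and those of degree two span $\rmi\cal Q$ over $\R$.

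The operators $b_a=\theta(c_1c_a)$, $2\le a\le2N$, lie in $\rmi\cal Q$. They are orthonormal, anticommute and square to $-1$. We find a basis in which $b_a=d_1d_a$.

By the normal form of a skew-symmetric matrix, $b_2=\sum_l\mu_ld_{2l-1}d_{2l}$ in some basis. The terms of degree four in $b_2^2$ have coefficients $2\mu_l\mu_m$, $l<m$. So only one $\mu_l$ is nonzero, and after reordering $b_2=d_1d_2$. This suffices if $N=1$.

Since $b_3$ anticommutes with $d_1d_2$, it equals $d_1c(v)+d_2c(w)$ with $v,w\perp f_1,f_2$. A rotation of $f_1,f_2$ leaves $d_1d_2$ unchanged and rotates the pair $(v,w)$, so we may assume $v\perp w$ and $|v|\ge|w|$. Then $b_3^2=-|v|^2-|w|^2+2d_1c(v)d_2c(w)$, which forces $w=0$ and $|v|=1$. Taking $f_3=v$ gives $b_3=d_1d_3$.

For $a\ge4$, the operator $b_a$ anticommutes with $d_1d_2$ and $d_1d_3$. It is therefore a combination of $d_2d_3$ and the $d_1d_m$ with $m\ge4$. It is also orthogonal to $d_2d_3=-b_2b_3=\theta(c_2c_3)$. Hence $b_a=d_1c(v_a)$ with $v_a\perp f_1,f_2,f_3$. The $v_a$ are orthonormal because the $b_a$ are, and we take $f_a=v_a$.

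Finally, $c_ac_m=-(c_1c_a)(c_1c_m)$ for distinct $a,m\ge2$, so $\theta(c_ac_m)=d_ad_m$ for all $a\ne m$. Thus $u$ implements the orthogonal map sending the standard basis to $(f_a)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
For $x\in A_0$, (\ref{minimal}) gives $P_\lambda x^TxP_\lambda=\nu(x)P_\lambda$ with $\nu(x)\ge0$. So $|xv|^2=\nu(x)|v|^2$ for all $v\in E_\lambda$. If $xv_0\ne0$, then $P_\lambda x^T(xv_0)=\nu(x)v_0\neq0$. Hence every nonzero vector generates ${\cal R}_\lambda$, which is therefore irreducible.

The same norm identity shows that $e_v:xv_0\mapsto xv$ is a well-defined $G_0$-map for each $v\in E_\lambda$. Every $G_0$-map $e:{\cal R}_\lambda\to W_\R$ has this form, since $e(v_0)=e(P_\lambda v_0)=P_\lambda e(v_0)$ lies in $E_\lambda$. The intertwiners of ${\cal R}_\lambda$ correspond to the vectors of $P_\lambda{\cal R}_\lambda=F_\lambda v_0$, and $e_v\circ e_{fv_0}=e_{fv}$ for $f\in F_\lambda$. This proves the two identifications.

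It follows that the span ${\cal W}_\lambda$ of $G_0E_\lambda$ is the isotypic component of ${\cal R}_\lambda$. For $s\in G_1$, the space $s{\cal W}_\lambda$ is the component of the conjugate type. Components of different types are orthogonal, because the orthogonal projection between two irreducible subspaces is a $G_0$-map. The span of $GE_\lambda$ is ${\cal W}_\lambda+s{\cal W}_\lambda$, or just ${\cal W}_\lambda$ if $G_1$ is empty. These spans are mutually orthogonal for $\lambda\in\Lambda$ and fill $W_\R$, so each orbit is represented exactly once. Further, $\Phi_\lambda\ne0$ means that $s{\cal W}_\lambda$ is not orthogonal to ${\cal W}_\lambda$, that is, the two types coincide.

Lastly, let two projections of $A_0$ satisfy (\ref{minimal}) and give the same orbit. Their ranges generate the same subspace under $G$, so they are linked. The isometry (\ref{link}) lies in $A_0$ or in $A_1$, and hence conjugates one pair $(F,\Phi)$ onto the other.
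\end{proof}

\end{document}
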